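# Kontsevich's constant from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symplectic and Euclidean volumes of the combinatorial moduli space of curves differ by the factor $2^{5g-5+2n}$. We prove this in about a page of linear algebra, on each cell separately. The constant is the square root of the leading coefficient of a determinant that factors over the vertices of the ribbon graph. The same proof covers all graphs whose vertices have odd degree. In a separate section we derive the topological recursion for the Euclidean volumes directly from their definition.

## 1. The theorem

Let $\Gamma$ be a ribbon graph of type $(g,n)$, that is, the 1-skeleton of a cell decomposition of a closed, connected, oriented surface of genus $g$ with $n$ labelled faces. Let it have $v$ vertices and $e$ edges, so that $v-e+n=2-2g$. Loops and multiple edges are allowed.

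Walk around face $i$ from a chosen corner, keeping the face on the left. Let $\ell_{i,1},\dots,\ell_{i,k_i}$ be the lengths of the edges traversed; an edge may occur twice. On the space $\mathbb R^e$ of edge lengths put

$$
p_i=\sum_a \ell_{i,a},\qquad 
\omega=\sum_{i=1}^n\ \sum_{a<b} d\ell_{i,a}\wedge d\ell_{i,b}.
$$

Define matrices $A$ and $\Omega$ by $p=A\ell$ and $\omega(x,y)=x^{\mathsf T}\Omega y$. On the cell

$$
P_\Gamma(p)=\{\ell\in\mathbb R_{>0}^e : A\ell=p\},
$$

the form $\omega$ restricts to Kontsevich's form $\sum_i p_i^2\sum_{a<b}d(\ell_{i,a}/p_i)\wedge d(\ell_{i,b}/p_i)$. This restriction does not depend on the chosen corners, since advancing the $i$th corner by one step changes $\omega$ by $-2\,d\ell_{i,1}\wedge dp_i$.

Suppose that all vertices have odd degree. Then $v$ is even, so $d=(e-n)/2$ is an integer. Moreover $A$ has rank $n$: a function on faces that lies in $\ker A^{\mathsf T}$ changes sign across each edge, so it vanishes on all faces around each odd vertex. Hence a nonempty cell $P_\Gamma(p)$ has dimension $2d$. It carries two measures:

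- the *symplectic measure* $\mu^S=|\omega^d|/d!$;
- the *Euclidean measure* $\mu^E$, defined by $d\mu^E\,dp_1\cdots dp_n=d\ell_1\cdots d\ell_e$.

For $n\ge1$ and $2g-2+n>0$, the top-dimensional cells of the combinatorial moduli space correspond to trivalent graphs. The two volumes of this space are

$$
\operatorname{Vol}^{\bullet}_{g,n}(p)=\sum_{\substack{\Gamma\text{ trivalent}\\ \text{of type }(g,n)}}\frac{\mu^\bullet(P_\Gamma(p))}{|\operatorname{Aut}\Gamma|},\qquad \bullet\in\{S,E\}.
$$

These are the functions $v^S_{g,n}$ and $v^E_{g,n}$ of [CMS]. (In type $(0,3)$, both are extended by continuity to the walls $p_i=p_j+p_k$.)

**Theorem 1 (Kontsevich).** *If all vertices of $\Gamma$ have odd degree, then on every cell $P_\Gamma(p)$,*

$$
\mu^S=2^{(e+v-n)/2}\,\mu^E .
$$

*In particular,*

$$
\operatorname{Vol}^S_{g,n}(p)=2^{5g-5+2n}\operatorname{Vol}^E_{g,n}(p).
$$

### Previous work

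Kontsevich [K, Appendix C] computed the constant cell by cell, using the torsion of chain complexes, as a step in his proof of Witten's conjecture. He called the argument "not nice".

Chapman, Mulase and Safnuk [CMS, Theorems 1.1 and 6.3] gave a second proof of the statement about total volumes. They prove a recursion for Norbury's lattice point count [N], take its Laplace transform and extract the leading terms. They then compare the result with a recursion for the symplectic volumes, obtained in [BCSW] by symplectic reduction.

Later work has explained the geometry of $\omega$. Bertola and Korotkin [BK] identify it with an intersection form on a double cover. Andersen et al. [ABC+] construct Darboux coordinates of Fenchel–Nielsen type and give geometric proofs of both recursions.

For measured laminations, the analogous ratio of two normalizations of Thurston's measure was found by Monin and Telpukhovskiy [MT] and by Arana-Herrera [A]. The proof in [MT] uses invariance under changes of train track chart, followed by an induction on genus and number of punctures.

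### What is new

Theorem 1 is known; the contribution here is its proof. It rests on the following identity, which I have not found in the literature.

**Proposition 2.** *Let $\Gamma$ be any ribbon graph with at least one edge. For a vertex $x$, let $m_x$ be the number of faces whose chosen corner is at $x$. For $s>1$ and $t=(s-1)/(s+1)$,*

$$
\det(\Omega+sA^{\mathsf T}A)=2^{e-n}(s+1)^n\prod_x\bigl(1-(-1)^{\deg x}\,t^{m_x}\bigr).
\tag{1}
$$

Theorem 1 follows by comparing leading coefficients in $s$. The argument works on one graph at a time and uses no homology, induction, moves between graphs or integration. Nondegeneracy of $\omega$ on the cells comes out as a consequence. Beyond elementary properties of determinants, we use only that the determinant of a skew-symmetric matrix is the square of its Pfaffian.

Two classical devices appear. One is the Cayley transform. The other is the splitting of functions on oriented edges into even and odd parts, familiar from proofs of the Ihara–Bass formula [B].

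## 2. The proof

### Proof of Proposition 2

Let $D$ be the set of the $2e$ oriented edges, or *darts*. The walks around the faces together traverse each dart exactly once. Write $\bar h$ for the reverse of a dart $h$, and $h^+$ for its cyclic successor in its face. Define operators on $\mathbb R^D$ by

$$
(Rf)(h)=f(\bar h),\qquad
(Tf)(h)=\begin{cases}t\,f(h^+)&\text{if $h$ is the last dart of its face,}\\ f(h^+)&\text{otherwise.}\end{cases}
$$

Let $C$ be the block-diagonal matrix on $\mathbb R^D$ whose block for a face with $k$ darts is

$$
C_{ab}=s+\operatorname{sgn}(b-a),\qquad 1\le a,b\le k,
$$

where $\operatorname{sgn}0=0$. Let $U:\mathbb R^e\to\mathbb R^D$ copy the value on each edge to its two darts. The definitions of $p$ and $\omega$ say exactly that

$$
U^{\mathsf T}CU=\Omega+sA^{\mathsf T}A.
\tag{2}
$$

**Step 1: $C$ is the Cayley transform of $T$.** Consider one block of $C$, with rows $C_1,\dots,C_k$, and let $\varepsilon_1,\dots,\varepsilon_k$ be the unit row vectors. Using $s-1=t(s+1)$, we have

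$$
C_a-C_{a+1}=\varepsilon_a+\varepsilon_{a+1}\quad(a<k),\qquad C_k-tC_1=\varepsilon_k+t\varepsilon_1 .
$$

In other words,

$$
(I-T)C=I+T.
\tag{3}
$$

**Step 2: two determinants of cycles.** Let $Z$ be the matrix of a cyclic permutation of $k$ elements, with its ones replaced by weights whose product is $z$. Expanding the determinants gives

$$
\det(I-Z)=1-z,\qquad \det(I+Z)=1-(-1)^kz.
$$

The operator $T$ consists of one such cycle for each face, with $z=t$.

The permutation underlying $TR$ is $h\mapsto\overline{h^+}$, which rotates the darts that end at each vertex. Exactly $m_x$ of the darts ending at $x$ are last in their faces. So $TR$ consists of one cycle for each vertex $x$, with length $\deg x$ and $z=t^{m_x}$. Hence

$$
\det(I-T)=(1-t)^n,\qquad 
\det(I+TR)=\prod_x\bigl(1-(-1)^{\deg x}t^{m_x}\bigr).
\tag{4}
$$

**Step 3: their quotient.** Put $M=(I-T)^{-1}(I+TR)$. If $Rf=-f$, then $Mf=f$. If $Rf=f$, then $Mf=Cf$ by (3).

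The two eigenspaces of $R$ are orthogonal complements, and the columns of $U/\sqrt2$ are an orthonormal basis of the $+1$ eigenspace. With respect to this decomposition,

$$
M=\begin{pmatrix}\tfrac12U^{\mathsf T}CU&0\\ *&I\end{pmatrix}.
$$

Taking determinants and using (2) gives

$$
\det(\Omega+sA^{\mathsf T}A)=2^e\,\frac{\det(I+TR)}{\det(I-T)} .
$$

Now substitute (4) and $1-t=2/(s+1)$. ∎

### Proof of Theorem 1

Complete $p_1,\dots,p_n$ to linear coordinates $(y,p)$ on $\mathbb R^e$, with $y\in\mathbb R^{2d}$, and write $\ell=B\binom yp$. Then $AB=(0\ \ I_n)$, so

$$
B^{\mathsf T}(\Omega+sA^{\mathsf T}A)B=\begin{pmatrix}\Omega_0&*\\ *&*+sI_n\end{pmatrix}.
$$

Here $\Omega_0$ is the matrix of $\omega$ on the cells in the coordinates $y$, and the starred blocks do not depend on $s$. The determinant of this matrix is therefore $s^n\det\Omega_0+O(s^{n-1})$.

By definition, $\mu^S=|\operatorname{Pf}\Omega_0|\,dy$ and $\mu^E=|\det B|\,dy$. (For $d=0$, the empty Pfaffian and determinant equal $1$.) Thus

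$$
\Bigl(\frac{\mu^S}{\mu^E}\Bigr)^2=\frac{\det\Omega_0}{(\det B)^2}
=\lim_{s\to\infty}\frac{\det(\Omega+sA^{\mathsf T}A)}{s^n}=2^{e-n}\cdot2^{v}.
$$

The last equality holds because $t\to1$, so each odd vertex contributes a factor $2$ in (1).

A trivalent graph has $v=4g-4+2n$ and $e=6g-6+3n$, so $(e+v-n)/2=5g-5+2n$. Summing over the cells gives the formula for the total volumes. ∎

### Remarks

1. With the other common normalization $\omega/2$, the ratio is $2^{v/2}$: each vertex contributes $\sqrt2$.

2. If $A$ has rank $n$ and some vertex has even degree, its factor in (1) tends to $0$. The same computation then shows that $\omega$ is degenerate on the cell.

3. As an example, the trivalent graph of type $(1,1)$ has boundary word $123123$. Here $A=(2,2,2)$ and $\Omega_{ab}=2\operatorname{sgn}(b-a)$. Both sides of (1) equal $16s$, and the ratio of the measures is $4$.

## 3. The Euclidean recursion without lattice points

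The proof of Theorem 1 is complete and does not use this section. In [CMS] the constant is deduced from a topological recursion for the Euclidean volumes, which is of independent interest, so we give a short derivation of that as well.

The method is the edge removal of [N] and [CMS], which goes back to Tutte; see [BCEG] for related equations. We apply it directly to trivalent metric graphs, which avoids the lattice count and the limit.

For $w_1,\dots,w_n>0$ set

$$
F_{g,n}(w)=\int_{\mathbb R_{>0}^n}\operatorname{Vol}^E_{g,n}(p)\exp(-\langle w,p\rangle)\,dp
=\sum_{\Gamma}\frac1{|\operatorname{Aut}\Gamma|}\int_{\mathbb R_{>0}^e}\exp(-\langle w,A\ell\rangle)\,d\ell,
$$

where $\Gamma$ runs over trivalent graphs of type $(g,n)$. Put $F_{g,n}=0$ if $g<0$ or $2g-2+n\le0$.

In type $(0,3)$, a generic $p$ is realized by exactly one graph. That graph has no nontrivial automorphisms and has $|\det A|=2$. In type $(1,1)$ there is one graph, with three edges and six automorphisms. Hence

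$$
F_{0,3}=\frac1{2w_1w_2w_3},\qquad F_{1,1}=\frac1{48w_1^3}.
$$

**Theorem 3 (Chapman–Mulase–Safnuk).** *Let $2g-2+n\ge2$ and $K=\{2,\dots,n\}$. For $j\in K$ put $G_j(x)=-\partial_xF_{g,n-1}(x,w_{K\setminus\{j\}})$. Then*

$$
\begin{aligned}
-\partial_{w_1}F_{g,n}(w)={}&\sum_{j\in K}\frac{w_j}{2(w_1^2-w_j^2)}
\left(\frac{G_j(w_j)}{w_j^2}-\frac{G_j(w_1)}{w_1^2}\right)\\
&+\frac1{4w_1^2}\,\partial_x\partial_y\Bigl[F_{g-1,n+1}(x,y,w_K)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}F_{g_1,|I|+1}(x,w_I)F_{g_2,|J|+1}(y,w_J)\Bigr]\Big|_{x=y=w_1}.
\end{aligned}
\tag{5}
$$

To obtain the form stated in [CMS, Theorem 5.2], substitute $w_i=-2/t_i$, multiply by $-2/t_1^2$ and apply $\partial_{t_2}\cdots\partial_{t_n}$.

*Proof.* A *mark* on a face is a point of its boundary walk, that is, a point of an edge together with a side. Integrating over a mark on face $i$ multiplies the integrand by $p_i$, so it applies $-\partial_{w_i}$. Automorphisms act freely on darts, so marked graphs are counted without symmetry factors.

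We ignore the null sets on which marks meet vertices or one another. Marks may then be regarded as bivalent vertices, because the subdivision $(\ell,u)\mapsto(u,\ell-u)$ preserves Lebesgue measure.

Thus the left side of (5) is an integral over graphs with a mark on face $1$. Let $\eta$ be the marked edge.

A loop in a trivalent graph bounds a face by itself. Together with the other edge at its vertex, called the *stem*, it forms a *tadpole*. Since $v\ge4$, no edge lies in two tadpoles.

Delete $\eta$, or the whole tadpole if $\eta$ lies in one, and leave a mark at each point of attachment. In each of the three cases below, reattaching the deleted piece at the marks reverses this operation. A deleted edge between faces $i$ and $j$ integrates to $1/(w_i+w_j)$. If it carries the original mark on a specified side, it integrates to $1/(w_i+w_j)^2$.

*(a) The edge $\eta$ lies in a tadpole.* What remains has type $(g,n-1)$ and one mark. There are two possibilities. If the loop bounds face $1$ and the tadpole lies in face $j$, the original mark is inside the loop. If the loop bounds face $j$ and the tadpole lies in face $1$, the original mark is outside the loop or on either side of the stem. The contribution is

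$$
\frac{G_j(w_j)}{2w_j(w_1+w_j)^2}+\left(\frac1{2w_1(w_1+w_j)^2}+\frac2{(2w_1)^2(w_1+w_j)}\right)G_j(w_1).
$$

*(b) The edge $\eta$ lies in no tadpole and separates face $1$ from a face $j\ne1$.* The two faces merge into a face of some perimeter $q$, in a graph of type $(g,n-1)$. The new marks are the beginning and end of the arc that belonged to face $1$. Integrating over the beginning of this arc and over its length $u$ gives

$$
q\int_0^q\exp\bigl(-w_1u-w_j(q-u)\bigr)\,du=q\,\frac{\exp(-w_jq)-\exp(-w_1q)}{w_1-w_j}.
$$

The contribution is therefore

$$
\frac{G_j(w_j)-G_j(w_1)}{(w_1+w_j)^2(w_1-w_j)}.
$$

*(c) The edge $\eta$ lies in no tadpole and has face $1$ on both sides.* Face $1$ splits into two faces, each with one mark. These faces are ordered, because the marked side orients $\eta$. What remains is either connected of type $(g-1,n+1)$, or has two components whose genera sum to $g$. Each component has a trivalent vertex, since $v\ge4$ and $\eta$ is not a stem. The edge $\eta$ contributes $1/(2w_1)^2$ and the two marks contribute $\partial_x\partial_y$. This gives the second line of (5).

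Finally, add the contributions of (a) and (b). The coefficient of $G_j(w_j)$ is

$$
\frac1{(w_1+w_j)^2}\Bigl(\frac1{2w_j}+\frac1{w_1-w_j}\Bigr)=\frac1{2w_j(w_1^2-w_j^2)},
$$

and the coefficient of $G_j(w_1)$ is

$$
\frac1{(w_1+w_j)^2}\Bigl(\frac1{2w_1}-\frac1{w_1-w_j}\Bigr)+\frac1{2w_1^2(w_1+w_j)}=-\frac{w_j}{2w_1^2(w_1^2-w_j^2)} .
$$

Summing over $j$ gives the first line of (5). ∎
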